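\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\TTT}{\mathcal T}
\newcommand{\MMM}{\mathcal M}
\newcommand{\WWW}{\mathcal W}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{Injectivity and properness of Thurston's pullback map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A branched cover $f:(S^2,A)\to(S^2,B)$ of degree at least two induces a virtual homomorphism $\phi_f$ of pure mapping class groups and a pullback map $\sigma_f$ of Teichm\"uller spaces. Koch, Pilgrim and Selinger showed that, Euclidean examples aside, $\phi_f$ is not injective when $\#A\le\#B$. We find the optimal range: $\phi_f$ is never injective when $\#A<2\#B-4$, and when $\#A=2\#B-4$ it is injective for exactly two explicit families. We also show that if $\#A\le\#B$ and $\#B\ge5$, then some essential curve has no essential preimage. In particular, no Thurston map with five or more marked points has a pullback map that preserves the Weil--Petersson boundary.
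\end{abstract}

\tableofcontents

\section{Introduction}

Thurston's characterization of postcritically finite rational maps \cite{DH} is proved by iterating the map that a branched self-cover of the sphere induces on a Teichm\"uller space. A branched cover also pulls back curves, mapping classes and points of moduli space, and Koch, Pilgrim and Selinger \cite{KPS} compared these operations systematically. Each of them lifts an object and then forgets the unmarked preimages of the marked points. In this paper we ask how many points must remain marked if nothing is to be lost.

\head{Fundamental invariants.}
For a finite set $P\subset S^2$ with $\#P\ge3$, let $G_P$, $\TTT_P$ and $\MMM_P$ be the pure mapping class group, the Teichm\"uller space and the moduli space of $(S^2,P)$. Let $\partial\TTT_P$ be the Weil--Petersson boundary. An orientation-preserving branched cover $f:(S^2,A)\to(S^2,B)$ is \emph{admissible} if $B$ contains $f(A)$ and the critical values of $f$. Thurston maps are the case $A=B$. An admissible cover induces
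\begin{enumerate}
\item a linear map $\lambda_f$ on weighted curves;
\item a homomorphism $\phi_f:H_f\to G_A$, where $H_f<G_B$ has finite index;
\item a holomorphic map $\sigma_f:\TTT_B\to\TTT_A$;
\item a finite covering $Y:\WWW_f\to\MMM_B$ and a holomorphic map $X:\WWW_f\to\MMM_A$, where $\WWW_f=\TTT_B/H_f$.
\end{enumerate}

\head{Earlier work.}
By \cite[Thm.~4.1]{KPS}, three conditions are equivalent: every essential curve has an essential preimage; $\sigma_f$ sends $\partial\TTT_B$ into $\partial\TTT_A$; and $X$ is proper. That theorem does not say when the conditions can hold. By \cite[Prop.~6.2, Thm.~6.3]{KPS}, $\phi_f$ is not injective if $\#A<\#B$, or if $\#A=\#B\ge4$ and $f$ has potentially hyperbolic orbifold. In the latter case every nonempty fiber of $\sigma_f$ accumulates on the whole Thurston boundary \cite[Thm.~6.4]{KPS}.

For $\#B\ge5$ those noninjectivity proofs are group-theoretic: they use ranks of abelian subgroups and a theorem of Bell and Margalit \cite{BM}. Group theory alone gives no obstruction once $\#A>\#B$, because $G_B$ then embeds in $G_A$. Later classifications of homomorphisms between braid groups and of holomorphic maps between configuration spaces \cite{CKM,CS,DHMS} concern the full braid group, whereas $H_f$ may have any index. Filom \cite{Fil} bounds the rank of $\sigma_f$. Injectivity of lifting is also the subject of Birman--Hilden theory, where Winarski \cite{Win} gave a necessary condition (weak curve lifting) and a sufficient one (full ramification); see \cite{MW}. We know of no earlier noninjectivity theorem, valid for all covers, that reaches beyond $\#A=\#B$.

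\head{Main results.} Let $\deg f\ge2$ and $\#B\ge4$.
\begin{itemize}
\item If $\#A<2\#B-4$, then $\phi_f$ is not injective. If $\#A=2\#B-4$, then it is injective only for double covers and Latt\`es covers, marked at the unramified preimages of $B$ (Theorem \ref{thm:inj}). The bound is attained for every $\#B$, and there is no hypothesis on orbifolds.
\item For $\#A\le2\#B-4$, the map $\sigma_f$ is either an isometric embedding, or each of its nonempty fibers accumulates on the whole Thurston boundary (Corollary \ref{cor:dense}). In this range $\phi_f$ is injective exactly when $\sigma_f$ is, which settles there a point left open after \cite[Lemma~6.1]{KPS}. For arbitrary $A$ we prove this up to finitely many orbits of double points (Proposition \ref{prop:double}).
\item If $\#A\le\#B$ and $\#B\ge5$, then the conditions of \cite[Thm.~4.1]{KPS} never hold, and $\ker\phi_f$ contains a power of a Dehn twist (Theorem \ref{thm:bdry}). This applies to every Thurston map with at least five marked points.
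\item For $n\ge5$, the only proper holomorphic maps from a finite cover of $\MMM_{0,n}$ to $\MMM_{0,n}$ are the covering projection and its relabelings (Corollary \ref{cor:proper}).
\end{itemize}
The main tool is an identity for the weights of preimages of curves, obtained by averaging the generalized lantern relation (Lemma \ref{lem:lantern}). What remains open is stated in \S\ref{sec:beyond}.

\head{Conventions and notation.}
Throughout, $f:(S^2,A)\to(S^2,B)$ is admissible, $m=\#A$, $n=\#B\ge4$ and $d=\deg f$. Degree one is allowed unless we say otherwise, since it occurs in the induction. Numbering in \cite{KPS} refers to the arXiv version of December 2012.

\section{Pullback invariants}

\subsection{Curves and arcs}

Curves are simple, closed and disjoint from the marked points. A curve is \emph{essential} if each side contains at least two marked points. Two curves \emph{cross} if they cannot be isotoped apart. A \emph{lift} of a curve $\gamma$ is a component of $f^{-1}(\gamma)$, regarded in $(S^2,A)$. Its \emph{weight} is the reciprocal of its degree over $\gamma$, and $\lambda_f(\gamma)$ is the weighted sum of the essential lifts. Let $T_\gamma$ be the Dehn twist about $\gamma$.

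We recall from \cite[\S3]{KPS} that $\phi_f(T_\gamma^N)$ is the multitwist along $N\lambda_f(\gamma)$ when $N$ is sufficiently divisible, that $X$ induces $\phi_f$ on fundamental groups, and that
\[
\lambda_f(h\gamma)=\phi_f(h)\lambda_f(\gamma),\qquad \sigma_f(h\tau)=\phi_f(h)\sigma_f(\tau)\qquad(h\in H_f).
\]

An \emph{arc} joins two distinct points of $B$, is embedded and otherwise misses $B$. Arcs are taken up to isotopy, and disjoint arcs have no common endpoint. For an arc $\alpha$, let $\partial\alpha$ be the boundary of a thin neighborhood of $\alpha$, and let $D_\alpha$ be the closed disk bounded by $\partial\alpha$ that misses $\alpha$. Lifts, twists and crossings of $\alpha$ mean those of $\partial\alpha$.

\begin{lemma}\label{lem:cross}
Suppose $\phi_f$ is injective. If $\gamma$ crosses $\gamma'$, then some lift of $\gamma$ crosses some lift of $\gamma'$. In particular, every essential curve has an essential lift.
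\end{lemma}

\pf Otherwise the noncommuting elements $T_\gamma^N$ and $T_{\gamma'}^N$ have commuting images. \qed

\subsection{Averaging}

Fix a normal subgroup $G_0$ of finite index in $G_B$ whose elements lift to homeomorphisms fixing $f^{-1}(B)$ pointwise. A function $F$ on arcs is \emph{invariant} if it is $G_0$-invariant. Let $D$ be either $S^2$ or a closed disk whose boundary misses $B$, and let $G(D)<G_B$ consist of the classes supported in $D$. This group acts transitively on the arcs in $D$ with given endpoints $b,b'$. Choose one such arc $\eps_{bb'}$, and for invariant $F$ put
\[
\int_D F=\sum_{\{b,b'\}\subset B\cap D}\ \operatorname*{mean}_{g\in G(D)/(G(D)\cap G_0)}F(g\eps_{bb'}).
\]
The value depends neither on the $\eps_{bb'}$ nor on $G_0$. Every arc in $D$ enters with positive mass, and the total mass is $\binom{\#(B\cap D)}2$. Since $G_B$ acts transitively on ordered pairs of disjoint arcs with given endpoints,
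\begin{equation}\label{eq:sym}
\int_{S^2}\Big(F(\alpha)\int_{D_\alpha}F'\Big)=\int_{S^2}\Big(F'(\alpha)\int_{D_\alpha}F\Big).
\end{equation}

A \emph{splitting} $\theta=pp'|aa'$ is a partition of four points of $f^{-1}(B)$ into two pairs. Let $u_\theta(\gamma)$ be the total weight of the lifts of $\gamma$ that \emph{separate} $\theta$, meaning that $p,p'$ lie on one side and $a,a'$ on the other. The function $u_\theta$ is invariant.

\begin{lemma}\label{lem:lantern}
If $D$ is a disk and $u_\theta(\partial D)>0$, then $\int_Du_\theta=u_\theta(\partial D)$.
\end{lemma}

\pf Let $\theta'$ be another splitting of the same four points, and put $v=u_\theta-u_{\theta'}$. The pure mapping class group of the four points has a homomorphism to $\Z$ that takes the value $1$ on twists about curves separating $\theta$, the value $-1$ on those separating $\theta'$, and $0$ on the remaining twists. Composing with lifting gives a homomorphism $\ell:G_0\to\Z$ with $\ell(T_\gamma^N)=Nv(\gamma)$.

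Average the restriction of $\ell$ to $G(D)\cap G_0$ over conjugation by $G(D)$. By the transfer, the result extends to a homomorphism $G(D)\to\mathbb Q$. Its value on $T_\gamma$ is the mean of $v(g\gamma)$ over $g\in G(D)$. The full twist in a pure braid group is the product of the standard generators, each used once \cite[\S9.3]{FM}. That is, $T_{\partial D}=\prod T_{\eps_{bb'}}$ for suitable arcs in a suitable order. Hence $v(\partial D)=\int_Dv$.

A curve separating $\theta'$ must meet every curve separating $\theta$. Since some lift of $\partial D$ separates $\theta$, the function $u_{\theta'}$ vanishes on $\partial D$ and on all arcs in $D$. \qed

\subsection{Saturated covers}

Call $f$ \emph{saturated} if $A$ contains every point of $f^{-1}(B)$ at which $f$ is unramified. This is Winarski's full ramification with marked points allowed. The first implication below is the argument of Maclachlan and Harvey; see \cite{MW}.

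\begin{lemma}\label{lem:sat}
The cover $f$ is saturated if and only if $\sigma_f$ is an isometric embedding for the Teichm\"uller metrics. In that case
\[ m\ge d(n-4)+4, \]
with equality if and only if all critical points are simple and unmarked.
\end{lemma}

\pf Let $Q(B)$ and $Q(A)$ be the spaces of quadratic differentials with at most simple poles at the marked points. Every point of $B$ is a pole of some element of $Q(B)$. So $f$ is saturated exactly when $f^*Q(B)\subset Q(A)$. If this holds, then Teichm\"uller maps lift to Teichm\"uller maps, and $\sigma_f$ is isometric.

Conversely, suppose $\sigma_f$ is isometric. Take a nonzero $q\in Q(B)$ and put $\mu=\bar q/|q|$. The tangent vector $[f^*\mu]$ has norm one, so some $q'\in Q(A)$ of norm one has $\int q'f^*\mu=1$. The meromorphic function $q'/f^*q$ is then positive almost everywhere, hence constant. So $f^*q\in Q(A)$.

The number of unramified preimages of $B$ is $nd-\sum_c\deg_cf$, where $c$ runs over the critical points. By Riemann--Hurwitz the sum is at most $2(2d-2)$, with equality exactly when all critical points are simple. \qed

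A saturated cover with $m=n=4$ will be called a \emph{Latt\`es cover}. Its marked points are unramified, and it is a covering of $(2,2,2,2)$ orbifolds. It is therefore the quotient by $\pm1$ of a covering of tori, given by a sublattice $\Lambda'<\Lambda$ of index $d$. An essential curve corresponds to a primitive vector of $\Lambda$. If this vector has order $e$ in $\Lambda/\Lambda'$, then the curve has $d/e$ lifts, all essential, parallel and of degree $e$. Taking a basis adapted to $\Lambda'$, we see:
\begin{equation}\label{eq:lattes}
\mbox{if $d\ge2$, then some curve has $e>1$ and some curve has $d/e>1$.}
\end{equation}

When $m=n=4$, put $t(f)=\int_Du_\theta$, where $D$ contains three points of $B$ and $\theta$ is a splitting of $A$.

\begin{lemma}\label{lem:four}
Let $m=n=4$. For each $\theta$ we have $t(f)\le1$, with equality exactly when $f$ is a Latt\`es cover. If $\phi_f$ is injective, then $f$ is a Latt\`es cover.
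\end{lemma}

\pf The punctures of $\WWW_f$ correspond to the $H_f$-orbits of essential curves $\gamma$. If $Y$ has local degree $k$ at such a puncture, then $X$ takes the value corresponding to $\theta$ there with multiplicity $k\,u_\theta(\gamma)$. Summing over the punctures gives $\deg X=t(f)\deg Y$. Compare hyperbolic areas using the Schwarz--Pick lemma. We get $t(f)\le1$, with equality exactly when $\sigma_f$ is an isometry. Now apply Lemma \ref{lem:sat}.

The last claim follows from the argument in the proof of \cite[Thm.~6.3]{KPS}, credited there to Edmonds. If $\phi_f$ is injective, then $X$ is proper. It lifts to a finite branched covering from $\WWW_f$ onto the cover of $\MMM_A$ with group $\phi_f(H_f)$. These two surfaces have the same negative Euler characteristic, so the lift has degree one. Thus $X$ is a covering and $\sigma_f$ is an isometry. \qed

\section{When $\sigma_f$ preserves the boundary}

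\begin{thm}\label{thm:bdry}
Suppose $d\ge2$, $\#B\ge5$ and $\#A\le\#B$. Then some arc has no essential lift. Consequently:
\begin{enumerate}
\item $\ker\phi_f$ contains a nonzero power of a Dehn twist;
\item $\sigma_f$ sends a stratum of $\partial\TTT_B$ into $\TTT_A$;
\item $X$ is not proper.
\end{enumerate}
\end{thm}

\pf The three consequences follow from \cite[Thm.~4.1]{KPS} and its proof. Assume that every arc has an essential lift. We show that $X=Y$ after a relabeling.

\head{Step 1: lifts of arcs cut off pairs.}
For each arc $\alpha$ choose, invariantly, one of the partitions of $A$ defined by its essential lifts. Let $s(\alpha)\ge2$ be the size of the smaller part. For a splitting $\theta$ of four points of $A$, put $x_\theta(\alpha)=\binom{s(\alpha)}2^{-1}$ if the partition separates $\theta$, and $x_\theta(\alpha)=0$ otherwise.

Fix $\theta$ and drop it from the notation. Since $u>0$ wherever $x>0$,
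\[
2x(\alpha)x(\eps)\le \frac{x(\alpha)^2}{u(\alpha)}\,u(\eps)+\frac{x(\eps)^2}{u(\eps)}\,u(\alpha),
\]
where a quotient with zero numerator is read as zero. By \eqref{eq:sym} and Lemma \ref{lem:lantern},
\begin{equation}\label{eq:neg}
\int_{S^2}\Big(x_\theta(\alpha)\int_{D_\alpha}x_\theta\Big)\le\int_{S^2}x_\theta^2 .
\end{equation}
(This is the computation behind Zariski's lemma on fibers of a fibered surface.)

Now sum over $\theta$. On the right we use
\[
\sum_\theta x_\theta(\alpha)^2=\binom{m-s(\alpha)}2\Big/\binom{s(\alpha)}2\le\binom{m-2}2,
\]
where equality requires $s(\alpha)=2$. On the left, let $\alpha$ and $\eps$ be disjoint. Their lifts are disjoint, so some part $S$ of the first partition misses some part $S'$ of the second. A pair in $S$ and a pair in $S'$ form a splitting that both partitions separate. Hence $\sum_\theta x_\theta(\alpha)x_\theta(\eps)\ge1$. We obtain
\[
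\binom n2\binom{n-2}2\le\binom n2\binom{m-2}2 .
\]
So $m=n$, and both estimates are equalities at every arc and every disjoint pair. Thus $s\equiv2$. The two-point parts of disjoint arcs are different, since equal partitions would give the sum $\binom{m-2}2>1$. Being cut off by disjoint curves, they are disjoint.

The choices were arbitrary, and disjoint arcs lie in different orbits. So every essential lift of every arc cuts off two points. If $e(\alpha)\subset A$ is the union of the pairs cut off by lifts of $\alpha$, then
\begin{equation}\label{eq:disj}
e(\alpha)\cap e(\eps)=\emptyset\quad\mbox{whenever $\alpha$ and $\eps$ are disjoint.}
\end{equation}

\head{Step 2: a bijection between $A$ and $B$.}
A \emph{polygon} is a Jordan curve through all points of $B$, regarded as a cycle of $n$ arcs. Every arc is a side of a polygon. Half twists about the sides of a polygon generate the full mapping class group. So any two polygons are joined by a sequence of moves, each a half twist about a side of the current polygon.

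For $a\in A$ let $I_a=\{\alpha:a\in e(\alpha)\}$. By \eqref{eq:disj}, at most two sides of a polygon lie in $I_a$, and two such sides are adjacent. On the other hand, the sum of $\#e(\alpha)$ over the sides is at least $2n=2m$. Hence $\#e(\alpha)=2$ for every arc, and every polygon $J$ has exactly two sides in $I_a$. Let $b(a,J)$ be their common vertex.

We claim that $b(a,J)$ does not depend on $J$. Let $b_0,\dots,b_4$ be consecutive vertices of $J$, and let $J'$ come from a half twist about $b_2b_3$. This move replaces the sides $b_1b_2$ and $b_3b_4$ by sides $b_1b_3$ and $b_2b_4$, and keeps the others. The claim is clear if $b(a,J)\notin\{b_1,\dots,b_4\}$. By symmetry two cases remain.

Suppose $b(a,J)=b_1$. The side $b_0b_1$ lies in $I_a$ and the other side at $b_0$ does not. Both persist in $J'$ because $n\ge5$. So $b(a,J')=b_1$.

Suppose $b(a,J)=b_2$. Then $b(a,J')$ is $b_2$ or $b_3$. In the second case, $I_a$ contains the three sides of a triangle $b_1b_2b_3$ with no marked point inside. Let $c_1,\dots,c_{n-3}$ be the other points of $B$. Form a polygon with vertices $b_1,c_1,b_2,c_2,\dots,c_{n-3},b_3$, using the side $b_3b_1$ of the triangle and otherwise running outside it. Each of its other sides is disjoint from some side of the triangle. So only one of its sides lies in $I_a$, a contradiction.

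Write $b(a)$ for the common value. Then $a\in e(\alpha)$ exactly when $b(a)$ is an endpoint of $\alpha$. Since $\#e(\alpha)=2$ for all $\alpha$, the map $a\mapsto b(a)$ is a bijection. We use it to identify $A$ with $B$.

\head{Step 3: the weights are constant.}
Let $w(\alpha)$ be the total weight of the essential lifts of $\alpha$. Let $\eps$ be disjoint from $\alpha$, and apply Lemma \ref{lem:lantern} to $D_\alpha$ and $\theta=e(\alpha)|e(\eps)$. It says that $w(\alpha)$ is the mean of $w$ over the arcs in $D_\alpha$ with the same endpoints as $\eps$. So if $w$ attains its maximum at $\alpha$, it attains it at every arc disjoint from $\alpha$. The graph of disjointness of arcs is connected: the sides of a polygon span a connected subgraph because $n\ge5$, and polygons related by a move share a side. Hence $w$ is a positive rational constant.

\head{Step 4: cross-ratios.}
Let $\chi$ be the cross-ratio that records the position of $b\in B$ when three other points are placed at $0,1,\infty$. Let $C\subset\WWW_f$ be a component of the preimage under $Y$ of a curve along which only $b$ moves. The functions $x=\chi\circ X$ and $y=\chi\circ Y$ on $C$ omit $0,1,\infty$, so they are meromorphic at the punctures.

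A loop around a puncture of $C$ represents $T_\alpha^k$ for an arc $\alpha$ ending at $b$. All essential lifts of $\alpha$ cut off the endpoints of $\alpha$, and their total weight is $w$. Comparing winding numbers, the divisors of $x$ and $1-x$ are $w$ times those of $y$ and $1-y$. Therefore
\[
\frac{dx}x=w\,\frac{dy}y,\qquad\frac{dx}{1-x}=w\,\frac{dy}{1-y}.
\]
Since $y$ is nonconstant, division gives $x=y$. Every point of $\WWW_f$ lies on such a curve $C$, and cross-ratios separate points of moduli space. So $X=Y$.

It follows that $\sigma_f$ is an isometry. Lemma \ref{lem:sat} gives $n\ge d(n-4)+4$, so $d=1$. This is a contradiction. \qed

\begin{cor}\label{cor:proper}
Let $m\le n$ and $n\ge5$. Let $Y:\WWW\to\MMM_B$ be a connected finite covering, and let $X:\WWW\to\MMM_A$ be proper and holomorphic. Then $m=n$, and $X=Y$ for some identification of $A$ with $B$.
\end{cor}

\pf For each arc $\alpha$, some power $T_\alpha^N$ is represented by a holomorphic punctured disk in $\WWW$ whose puncture lies at infinity. The image of this disk under $X$ extends holomorphically to the Deligne--Mumford compactification. By properness the puncture goes to the boundary, so $X_*(T_\alpha^N)$ is a nontrivial positive multitwist. Take its curves as the lifts of $\alpha$, with weights equal to the exponents divided by $N$. Disjoint arcs give commuting multitwists, hence disjoint lifts. With $G_0$ the normal core of $\pi_1(\WWW)$, Lemma \ref{lem:lantern} for the disks $D_\alpha$ and Steps 1--4 now apply unchanged. \qed

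\head{Remark.} Theorem \ref{thm:bdry} fails for $\#A=\#B=4$, as Latt\`es covers and the map $3z^2/(2z^3+1)$ of \cite{BEKP} show. It also fails for $(\#A,\#B)=(6,5)$, by the double covers in the next theorem.

\section{Noninjectivity of the virtual homomorphism}

\begin{thm}\label{thm:inj}
Suppose $d\ge2$, $\#B\ge4$ and $\#A\le2\#B-4$. The following are equivalent.
\begin{enumerate}
\item $\phi_f$ is injective.
\item $\sigma_f$ is injective.
\item $\sigma_f$ is an isometric embedding.
\item Either $f$ is a Latt\`es cover, or $d=2$ and $A$ is the set of unramified preimages of $B$.
\end{enumerate}
These conditions force $\#A=2\#B-4$.
\end{thm}

Lemma \ref{lem:sat} gives $(4)\Rightarrow(3)$. The implication $(3)\Rightarrow(2)$ is trivial, and $(2)\Rightarrow(1)$ is \cite[Lemma~6.1]{KPS}. By the count in Lemma \ref{lem:sat}, the rest follows from this statement, in which degree one is allowed:
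\begin{equation}\tag{$*$}
\mbox{if $\phi_f$ is injective and $m\le2n-4$, then $f$ is saturated.}
\end{equation}

\subsection{Proof of Theorem \ref{thm:inj}: the induction}

We prove $(*)$ by induction on $n$. If $d=1$, an arc ending at a point with unmarked preimage has no essential lift, so $(*)$ follows from Lemma \ref{lem:cross}. If $n=4$, then $m=4$ because $G_A$ is nontrivial, and Lemma \ref{lem:four} applies. So assume that $d\ge2$, $n\ge5$, $m\le2n-4$, that $\phi_f$ is injective, and that $(*)$ holds for $n-1$. Theorem \ref{thm:bdry} gives $m>n$.

\head{Restriction to a disk.}
Let $V$ be a component of $f^{-1}(D_\alpha)$. Its \emph{holes} are its complementary disks. Collapse each hole to a point, and do the same to the complement of $D_\alpha$. In the collapsed copy of $V$, mark the points of $A\cap V$ and the holes that meet $A$. Let $m(V)$ be the number of marked points. If $m(V)\ge3$, we obtain an admissible cover $f_V$ of a sphere with $n-1$ marked points.

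A curve in $V$ that is essential for $f_V$ is essential in $(S^2,A)$ and is not isotopic to a lift of $\alpha$. Any other curve in $V$ is inessential or isotopic to a boundary curve of $V$.

\begin{lemma}\label{lem:restrict}
For each arc $\alpha$ there is a component $V_\alpha$ of $f^{-1}(D_\alpha)$ such that $m(V_\alpha)\ge4$ and $\phi_{f_{V_\alpha}}$ is injective.
\end{lemma}

\pf Suppose not. Let $K$ be a finite-index subgroup of the pure mapping class group of the collapsed disk, contained in the domains of all the $\phi_{f_V}$. The group $K$ is torsion-free, and each kernel meets it in a nontrivial normal subgroup. Every such subgroup contains pseudo-Anosov classes \cite[Cors.~7.13, 7.14]{Iva}, and hence two independent ones, so it has trivial centralizer in $K$. Two nontrivial normal subgroups of $K$ therefore intersect nontrivially. Thus some pseudo-Anosov class $h$ lies in all the kernels.

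Replace $h$ by a power, and choose an essential curve $\gamma$ of the collapsed disk that crosses $h\gamma$. For each $V$, the curves $\gamma$ and $h\gamma$ have the same $f_V$-essential lifts. So no lift of $\gamma$ crosses a lift of $h\gamma$, contrary to Lemma \ref{lem:cross}. \qed

Fix such a component $V_\alpha$ for each arc. Since $\alpha$ has an essential lift, some hole of $V_\alpha$ contains at least two marked points, and so $m(V_\alpha)\le m-1$. Call $\alpha$ \emph{simple} if equality holds. If $\alpha$ is not simple, then $m(V_\alpha)\le2(n-1)-4$, and $f_{V_\alpha}$ is saturated by induction. By Lemma \ref{lem:sat} it is then a Latt\`es cover when $n=5$, and it has degree at most two when $n\ge6$.

A saturated component of degree one will be called a \emph{sheet}. A sheet contains $n-2$ points of $A$ and extends to a section of $f$ over $S^2\setminus\alpha$. Two such sections that agree at a point agree on every connected set through it on which both are defined. Since $d\ge2$, it follows that
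\begin{equation}\label{eq:sheets}
\mbox{sheets over $D_\alpha$ and $D_\beta$ are disjoint}
\end{equation}
whenever $\alpha$ and $\beta$ are disjoint or meet only in one endpoint. Indeed, they would otherwise glue to a section over the sphere minus at most one point.

\begin{lemma}\label{lem:simple}
A simple arc $\alpha$ has exactly one essential lift $\delta_\alpha$. It bounds a hole of $V_\alpha$ containing two marked points. No lift of an arc disjoint from $\alpha$ is isotopic to $\delta_\alpha$.
\end{lemma}

\pf One hole $\Delta$ of $V=V_\alpha$ contains two marked points $p,p'$, and each other hole contains at most one. So all essential lifts of $\alpha$ are isotopic to $\delta=\partial\Delta$.

Given $\eps$ disjoint from $\alpha$, choose an arc $\beta\subset D_\eps$ that crosses $\alpha$. By Lemma \ref{lem:cross} some lift of $\beta$ crosses $\delta$. Lifts of $\eps$ are disjoint from lifts of $\beta$, so none is isotopic to $\delta$.

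Choose two points $a,a'\in A\setminus\Delta$. Choose two points $r,r'\in f^{-1}(B)$ in the component of $f^{-1}(S^2\setminus D_\alpha)$ adjacent to $\delta$. Put $\theta=pp'|aa'$ and $\theta'=rr'|aa'$. Every essential lift of $\alpha$ separates $\theta$, while $\delta$ is the only lift of $\alpha$ that separates $\theta'$.

Consider a lift of an arc in $D_\alpha$ that separates $\theta$. It cannot lie in $\Delta$, where it would be isotopic to $\delta$, and it cannot lie in another hole. So it lies in $V$, and then it also separates $\theta'$. Lemma \ref{lem:lantern} gives $u_\theta(\alpha)\le u_{\theta'}(\alpha)$. Hence $\delta$ is the only essential lift. \qed

\begin{lemma}\label{lem:two}
If $n\ge6$ and $V_\alpha$ has degree two for some nonsimple arc $\alpha$, then $f$ is saturated.
\end{lemma}

\pf Put $V=V_\alpha$. By Lemma \ref{lem:sat}, $m(V)=2n-6$ and the critical points of $f_V$ are unmarked. In particular each hole of $V$ contains at most three marked points. Both critical values of $f_V$ lie in $D_\alpha$, since otherwise $V$ would have a single, unmarked hole and $m(V)=m$.

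Let $\gamma\subset D_\alpha$ join two of the other $n-4$ points of $B\cap D_\alpha$. It has two essential lifts in $V$, so it is not simple, and $m(V_\gamma)\ge n-1\ge5$. Thus $V_\gamma$ cannot lie in a hole of $V$. It therefore contains the connected set $V\cap f^{-1}(D_\gamma)$, and so has degree exactly two. Now $V\cup V_\gamma$ is a closed surface mapping with degree two, so it is the whole sphere. Both $f_V$ and $f_{V_\gamma}$ are saturated, hence so is $f$. \qed

From now on we may assume, when $n\ge6$, that $V_\alpha$ is a sheet for every nonsimple arc $\alpha$.

\begin{lemma}\label{lem:pair}
There are two disjoint nonsimple arcs.
\end{lemma}

\pf Suppose first that all arcs are simple. Let $w(\alpha)$ be the weight of $\delta_\alpha$, choose $\alpha$ with $w(\alpha)$ maximal, and let $p,p'$ be the points cut off by $\delta_\alpha$. For an arc $\eps\subset D_\alpha$, the curve $\delta_\eps$ cuts off a pair disjoint from $\{p,p'\}$, by Lemma \ref{lem:simple}. Sum Lemma \ref{lem:lantern} over all splittings $pp'|aa'$ with $a,a'\in A$:
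\[
\binom{m-2}2w(\alpha)=\int_{D_\alpha}w\le\binom{n-2}2w(\alpha).
\]
This contradicts $m>n$.

Suppose next that nonsimple arcs exist, but that every arc disjoint from a nonsimple arc is simple. Then $V_\beta$ is a sheet for every nonsimple $\beta$. For $n=5$ this holds because otherwise, by \eqref{eq:lattes}, some arc in $D_\beta$ would have two essential lifts.

Fix a nonsimple arc $\alpha$. Let $D\subset D_\alpha$ be a disk containing $n-3$ points of $B$, let $\widetilde D$ be its lift in the sheet $V_\alpha$, and let $E$ be the disk complementary to $D$. Choose two marked points $p,p'\in\widetilde D$, and put
\[
k=\#(A\setminus\widetilde D)=m-n+3\ge4,\qquad F=\sum_{\{a,a'\}\subset A\setminus\widetilde D}u_{pp'|aa'}.
\]
The curve $\partial\widetilde D$ has weight one and separates all these splittings. By Lemma \ref{lem:lantern},
\begin{equation}\label{eq:lower}
\int_EF\ge\binom k2 .
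\end{equation}

Let $\beta$ be an arc in $E$. An arc $\gamma\subset D$ is simple, so its only essential lift is the one in $\widetilde D$. By Lemma \ref{lem:cross} for $f_{V_\beta}$, the arc $\gamma$ has an essential lift in $V_\beta$. Hence $V_\beta\supset\widetilde D$. We now estimate $F(\beta)$.

If $\beta$ is simple, then $\delta_\beta$ has weight at most one and cuts off a single pair outside $\widetilde D$. So $F(\beta)\le1$.

If $\beta$ is not simple, the sheet $V_\beta$ contains exactly one point of $A\setminus\widetilde D$, and $u_{pp'|aa'}(\beta)=0$ when that point is $a$ or $a'$. For any other pair, $\partial V_\beta$ separates $pp'|aa'$, so Lemma \ref{lem:lantern} applies to $D_\beta$. Every arc in $D_\beta$ is simple. Its essential lift lies in $V_\beta$, has weight one, and separates $pp'|aa'$ exactly when the arc joins $f(p)$ to $f(p')$. Thus $u_{pp'|aa'}(\beta)=1$, and $F(\beta)=\binom{k-1}2$.

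The integral $\int_EF$ is a mean, over triangles in $E$, of the sum of $F$ over the three sides. Two sides of a triangle cannot both be nonsimple, by \eqref{eq:sheets}, since both sheets would contain $\widetilde D$. Hence $\int_EF\le\binom{k-1}2+2$. Together with \eqref{eq:lower} this gives $k\le3$, a contradiction. \qed

\head{Conclusion for $n\ge6$.}
Let $\alpha$ and $\eps$ be disjoint and nonsimple. The sheets $V_\alpha$ and $V_\eps$ are disjoint and contain $2n-4\ge m$ marked points, so they contain all of $A$. There is an arc $\gamma$ disjoint from both $\alpha$ and $\eps$. It has an essential lift in each sheet, so it is not simple. By \eqref{eq:sheets} the sheet $V_\gamma$ misses $V_\alpha\cup V_\eps$, yet it contains marked points. This contradiction shows that the hypothesis of Lemma \ref{lem:two} must hold, and so $f$ is saturated.

\subsection{Proof of Theorem \ref{thm:inj}: five marked points}

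It remains to treat $n=5$ and $m=6$. A \emph{Latt\`es component} for $\alpha$ is a component $V$ of $f^{-1}(D_\alpha)$ such that $f_V$ is a Latt\`es cover. Every nonsimple arc has one.

Let $\alpha$ and $\eps$ be disjoint arcs. Their lifts cut the sphere into \emph{pieces}. Each piece lies over the neighborhood of $\alpha$, the neighborhood of $\eps$, or the pair of pants $\Pi_0=D_\alpha\cap D_\eps$. A \emph{direction} of a piece, or of a component, is a marked point in it or a hole of it that meets $A$.

A Latt\`es component for $\alpha$ is cut by the lifts of $\eps$ into a chain of pieces. The two \emph{ends} of the chain each have three directions and exactly one boundary curve over $\partial\eps$. Each intermediate piece has two directions, both bounded by lifts of $\eps$.

\begin{lemma}\label{lem:end}
Let $V$ and $V'$ be Latt\`es components for disjoint arcs $\alpha$ and $\eps$. They have a common end, which maps to $\Pi_0$ with degree one. Hence all lifts of $\eps$ in $V$, and all lifts of $\alpha$ in $V'$, have degree one.
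\end{lemma}

\pf Suppose $V\cap V'=\emptyset$. Then each lies in a hole of the other, and that hole contains at least three marked points. Since $m=6$, up to isotopy in $(S^2,A)$ the surfaces $V$ and $V'$ are the two sides of one curve $\delta$. The essential lifts of $\eps$ lie in holes of $V'$, hence on the side of $V$.

Take an arc $\gamma\subset D_\alpha$ that crosses $\eps$, and put $\beta=T_\gamma^N\eps$. The multitwist $\phi_f(T_\gamma^N)$ preserves $\delta$ and both of its sides, so the essential lifts of $\beta$ also lie on the side of $V$. Symmetrically, there is an arc $\beta'\ne\alpha$ in $D_\eps$ whose essential lifts lie on the side of $V'$. The arcs $\eps$ and $\beta$ fill $D_\alpha$, and $\beta'$ is disjoint from $\eps$, so $\beta'$ crosses $\beta$. This contradicts Lemma \ref{lem:cross}.

So $V$ and $V'$ share a piece $\Pi$, which lies over $\Pi_0$. If $\Pi$ had two directions, they would be bounded both by lifts of $\eps$ and by lifts of $\alpha$. Hence $\Pi$ is an end of both. Its only boundary curve over $\partial\eps$ bounds a hole of $V'$ that meets $A$. The marked points of a Latt\`es cover are unramified, so this curve has degree one, and so does $\Pi$. \qed

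By Lemma \ref{lem:pair} there are disjoint arcs $\alpha,\eps$ with Latt\`es components $V,V'$. Their common end $\Pi$ contains one marked point, and each of its two holes contains at least two. Exchanging $\alpha$ and $\eps$ if necessary, we may assume that the hole bounded by the lift $\delta$ of $\eps$ contains three marked points. The other hole contains two, say $p,p'$. Then $\delta$ is the only essential boundary curve of $V'$.

The second end $\Pi'$ of $V$ divides the three points behind $\delta$ between two directions. One of these is a hole, bounded by a lift of $\alpha$, that contains two points $r,r'$. Call the third point $a$. It follows that $\Pi'$ lies over $\Pi_0$, and it has degree one by Lemma \ref{lem:end}. Let $k$ be the number of lifts of $\eps$ in $V$, which is also the degree of $V$. Since both ends lie over $\Pi_0$, we have $k\ge2$. For $\theta=pp'|ar$, Lemma \ref{lem:lantern} gives
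\begin{equation}\label{eq:k}
k\le u_\theta(\eps)=\int_{D_\eps}u_\theta .
\end{equation}

No arc $\beta\subset D_\eps$ has a lift isotopic to $\delta$. Indeed, such a $\beta$ would be nonsimple, and $V_\beta$ would share an end with $V'$. The boundary curve of this end over $\partial\eps$ is essential for $f_{V_\beta}$ and lies in $\partial V'$, so it is $\delta$. But a curve essential for $f_{V_\beta}$ is not isotopic to a lift of $\beta$.

Hence a lift contributing to the integral in \eqref{eq:k} either lies in $V'$ and cuts off $\{p,p'\}$, or lies behind $\delta$ and cuts off $\{a,r\}$. Lifts of the first kind contribute $t(f_{V'})=1$, so lifts of the second kind exist. They cross the lift of $\alpha$ around $\{r,r'\}$, so they are not isotopic to lifts of $\eps$. They are therefore essential in a component $R$ of $f^{-1}(D_\eps)$ whose four directions lead to $a$, $r$, $r'$ and $V'$. There is only one such component. Now \eqref{eq:k} gives $k\le1+t(f_R)$. By Lemma \ref{lem:four}, $k=2$ and $R$ is a Latt\`es component. Its common end with $V$ must be $\Pi'$.

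Every arc in $D_\eps$ has essential lifts in both $V'$ and $R$, so it is nonsimple. By Lemma \ref{lem:end} all these lifts have degree one, and by \eqref{eq:lattes} both $V'$ and $R$ are sheets. Over $\Pi_0$, both $V$ and $V'\cup R$ consist of $\Pi\cup\Pi'$. Thus $V\cup V'\cup R$ is a closed surface, and $d=2$. The two sheets contain six marked points. These are all the unramified preimages of $B$, so $f$ is saturated. This proves $(*)$ and Theorem \ref{thm:inj}. \qed

\subsection{Density of fibers}

\begin{cor}\label{cor:dense}
Suppose $d\ge2$, $\#B\ge4$ and $\#A\le2\#B-4$, and that $f$ is not as in Theorem \ref{thm:inj}(4). Then $\ker\phi_f$ contains a pseudo-Anosov class, and the closure of each nonempty fiber of $\sigma_f$ contains the Thurston boundary of $\TTT_B$.
\end{cor}

\pf The argument of \cite[\S6.2]{KPS} needs only that the kernel is nontrivial. As an infinite normal subgroup of $H_f$, the kernel contains pseudo-Anosov classes \cite[Cors.~7.13, 7.14]{Iva}. Their fixed points in the Thurston boundary form a nonempty $H_f$-invariant set, which is dense because $H_f$ has finite index. Every nonempty fiber is invariant under the kernel, so it accumulates at all these points. \qed

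\section{Beyond the threshold}\label{sec:beyond}

\head{Example.} The equivalence of (1) and (3) in Theorem \ref{thm:inj} already fails for $\#A=2\#B-3$. Let $f(z)=z^2$, let $B$ contain $0,\infty,1$, and put $A=f^{-1}(B)\setminus\{-1\}$. This cover is not saturated. Its restriction over $B\setminus\{1\}$ is fully marked, so every element of $\ker\phi_f$ is a push of the point $1$. A nontrivial push in $H_f$ lifts to a nontrivial push of $1$ in the complement of $f^{-1}(B\setminus\{1\})$. So $\phi_f$ is injective, although $\sigma_f$ is not isometric.

\medskip
A weaker form of the equivalence of (1) and (2) holds without any bound on $\#A$.

\begin{prop}\label{prop:double}
If $\phi_f$ is injective, then the pairs $\tau\ne\tau'$ with $\sigma_f(\tau)=\sigma_f(\tau')$ form finitely many $H_f$-orbits.
\end{prop}

\pf The space $\WWW_f$ and the map $X$ are algebraic \cite{Koc}, hence so is $Z=\{(w,w'):X(w)=X(w')\}$. The preimage of $Z$ in $\TTT_B\times\TTT_B$ is the locally finite disjoint union of the closed sets
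\[ Z_g=\{(\tau,\tau'):\sigma_f(\tau')=g\,\sigma_f(\tau)\},\qquad g\in G_A. \]
Because $\phi_f$ is injective, the quotient of $Z_1$ by the diagonal action of $H_f$ is identified with a union $Z'$ of connected components of $Z$.

If $Z'$ had infinitely many points off the diagonal, it would contain an algebraic curve not contained in the diagonal. Let $C$ be its normalization. We would obtain two distinct holomorphic maps from the universal cover of $C$ to $\TTT_B$, not both constant, and equivariant for the same homomorphism $\pi_1(C)\to H_f$. If one were constant, this homomorphism would be trivial and both would be constant, since $\TTT_B$ is a bounded domain. So both are nonconstant. The rigidity theorem of Imayoshi and Shiga \cite{IS} states that two such maps are equal when $C$ has finite type. This is a contradiction. \qed

Two questions are not settled here. First, we do not know whether the double points allowed by Proposition \ref{prop:double} ever occur. Second, we do not know whether Theorem \ref{thm:bdry} extends to the range $\#B<\#A<2\#B-4$, which is nonempty for $\#B\ge6$. In that range Theorem \ref{thm:inj} shows that the kernel is nontrivial, but not that it contains a power of a Dehn twist.

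\end{document}
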